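\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,left=1.2in,right=1.2in,top=1.4in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainquestion}{Main Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complex Symmetric Weighted Composition Operators]
{Classification and Rigidity of Complex Symmetric Weighted Composition Operators on the Hardy Space}
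\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex symmetry of weighted composition operators $W_{\psi,\varphi}$ on the Hardy space $H^2$ with respect to arbitrary conjugations, when $\varphi$ fixes a point of the disk and is not periodic. For linear fractional $\varphi$ we determine all admissible weights, with no regularity assumption. They form four explicit families, which involve imaginary powers and infinite $q$-products. We then prove that if $\psi$ and $\varphi$ are smooth up to the boundary and $\psi$ has no zero of infinite order, complex symmetry forces $\varphi$ to be linear fractional. Together these results give a complete list for such symbols, and in particular for rational ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ its boundary. The Hardy space $H^2$ consists of the analytic functions $f(z)=\sum_{n\ge0}\hat f(n)z^n$ on $\D$ with
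\[
\|f\|^2=\sum_{n\ge0}|\hat f(n)|^2=\frac1{2\pi}\int_\T|f(z)|^2\,|dz|<\infty .
\]
Its reproducing kernel is $K_w(z)=(1-\overline wz)^{-1}$. An analytic function $\psi\not\equiv0$ on $\D$ and an analytic map $\varphi:\D\to\D$ determine the weighted composition operator
\[
W_{\psi,\varphi}f=\psi\cdot(f\circ\varphi),
\]
which we always assume to be bounded on $H^2$. We write $\varphi_n$ for the $n$th iterate of $\varphi$, and call $\varphi$ \emph{periodic} if $\varphi_n$ is the identity for some $n\ge1$. Background on these operators can be found in \cite{CM}.

A \emph{conjugation} is an anti-linear isometric involution $J$. An operator $T$ is \emph{$J$-symmetric} if $T=JT^*J$, and \emph{complex symmetric} if this holds for some conjugation \cite{GP}.

Garcia and Hammond \cite{GH} raised the problem of describing all complex symmetric weighted composition operators on Hardy spaces. They solved it for the conjugation $f\mapsto\overline{f(\overline z)}$, as did Jung, Kim, Ko and Lee \cite{JKKL}. Lim and Khoi \cite{LK} and Fatehi \cite{Fa} treated weighted composition conjugations. In all these results $\varphi$ is linear fractional and $\psi$ is a multiple of a reproducing kernel. Jiang, Han and Zhou \cite{JHZ} found other weights, for operators that are algebraic of degree two.

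More is known when $\psi=1$. The linear fractional symbols were classified in \cite{BNoor,NST,GZ}, further restrictions appear in \cite{NSTj}, and Noor and Severiano \cite{NS} restated the problem in terms of the Koenigs function. For general weights and general conjugations, Sang and Zhao \cite{SZ} recently obtained a full answer on the Fock space. There the symbol is automatically affine and a zero-free weight is automatically Gaussian, so only finitely many parameters are involved. On $H^2$ both $\psi$ and $\varphi$ range over infinite-dimensional sets, and as far as we know the weights had not been determined even for $\varphi(z)=z/2$.

\begin{mainquestion}
For which pairs $(\psi,\varphi)$ is there a conjugation $J$ on $H^2$ such that $W_{\psi,\varphi}$ is $J$-symmetric?
\end{mainquestion}

We distinguish three cases.
\begin{enumerate}[label=\textbf{Case \arabic*.},leftmargin=*,align=left]
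\item $\varphi$ is constant. The operator has rank one and is complex symmetric \cite{GW}.
\item $\varphi$ is periodic or has no fixed point in $\D$. We do not treat this case.
\item $\varphi$ is nonconstant, is not periodic, and fixes a point of $\D$. This includes every nonconstant $\varphi$ with $\|\varphi\|_\infty<1$. Up to unitary equivalence and a scalar factor, we may assume that
\begin{equation}\label{eq:reduced}
\varphi(0)=0,\qquad\psi(0)=1,\qquad\lambda=\varphi'(0)\ \text{is neither $0$ nor a root of unity}.
\end{equation}
\end{enumerate}

After a rotation, a linear fractional map satisfying \eqref{eq:reduced} has the form
\begin{equation}\label{eq:lft}
\varphi(z)=\frac{\lambda z}{1-(1-\lambda)bz},\qquad 0\le b\le1 .
\end{equation}
Our first main result finds all the weights for these maps. We write $(x;q)_m=\prod_{0\le j<m}(1-xq^j)$, where $m=\infty$ is allowed.

\medskip
\noindent\textbf{Theorem A.}
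Assume \eqref{eq:reduced} and \eqref{eq:lft}. Then $W_{\psi,\varphi}$ is complex symmetric if and only if $\psi=g/(g\circ\varphi)$, where one of the following holds:
\begin{enumerate}[label=(\Roman*),itemsep=0.3em]
\item $0<b<1$ and $g(z)=(1-\zeta z)^{i\beta}(1-bz)^{-1-i\beta}$ with $\Re\zeta=b$;
\item $0<b<1$, and $g(z)=1$ or $g(z)=1-bz$;
\item $b=0$ and $g(z)=(1-\zeta z^k)^{i\beta}$;
\item $b=0$ and $g(z)=\dfrac{(\zeta\sqrt q\,z^k;q)_\infty}{(\zeta'\sqrt q\,z^k;q)_\infty}$.
\end{enumerate}
Here $\beta\in\R$, $0<q<1$, $k$ is a positive integer, and $\zeta,\zeta'$ are distinct points of $\T$.
\medskip

The choice $\beta=0$ gives the known operators with weighted composition conjugations, and $g=1$ in (II) is the example of \cite{NST}. The other operators appear to be new. None of them is symmetric with respect to a weighted composition conjugation.

Our second main result shows that for regular symbols nothing else occurs. The hypothesis is
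\begin{equation}\tag{R}\label{eq:R}
\begin{gathered}
\psi,\varphi\in C^\infty(\overline\D),\ \text{and either $\psi$ has no zero of infinite order on $\T$}\\
\text{or $\|\varphi_n\|_\infty<1$ for some $n$.}
\end{gathered}
\end{equation}
It holds whenever $\psi$ and $\varphi$ are analytic across $\T$, and in particular when they are rational.

\medskip
\noindent\textbf{Theorem B.}
Assume \eqref{eq:reduced} and \eqref{eq:R}. If $W_{\psi,\varphi}$ is complex symmetric, then $\varphi$ is linear fractional.
\medskip

As in \cite{GH,NS,SZ}, we start from the fact that a conjugation exchanges the eigenvectors of the operator with those of its adjoint. We use it to turn the conjugation into a generating function for the orthonormal polynomials of a measure on the boundary of the Koenigs domain. Theorem~A then follows from a functional equation and from a computation modulo matrices of finite rank. For Theorem~B, the minimum principle shows that an inversion carries the Koenigs domain onto its exterior. We then compare the generating function with Szeg\H o's asymptotic formula. The decisive point is that the error in that formula decays faster than any power of the degree, while complex symmetry permits only power decay unless the error vanishes.

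Section~2 contains the reductions, and Section~3 introduces the generating function. Theorems~A and~B are proved in Sections~4 and~5. Section~6 combines them and gives examples.

\section{Preliminaries and Reductions}

\subsection{Step 1: The form of the symbols}
We have $W_{\psi,\varphi}^*K_w=\overline{\psi(w)}K_{\varphi(w)}$. If $\varphi$ is nonconstant, then $W_{\psi,\varphi}$ is injective, and complex symmetry makes its adjoint injective too. This gives the following result of \cite{GH}.

\begin{lemma}\label{lem:GH}
If $\varphi$ is nonconstant and $W_{\psi,\varphi}$ is complex symmetric, then $\psi$ has no zeros in $\D$ and $\varphi$ is univalent.
\end{lemma}

\subsection{Step 2: Unitary reduction}
Suppose that $\widetilde\varphi$ fixes $p\in\D$. Put $\alpha_p(z)=(p-z)/(1-\overline pz)$ and $k_p=K_p/\|K_p\|$. The operator $U_pf=k_p\cdot(f\circ\alpha_p)$ is a unitary involution, and $U_pW_{\widetilde\psi,\widetilde\varphi}U_p=W_{\psi,\varphi}$, where
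\begin{equation}\label{eq:move}
\varphi=\alpha_p\circ\widetilde\varphi\circ\alpha_p,\qquad
\psi=(\widetilde\psi\circ\alpha_p)\,\frac{k_p}{k_p\circ\varphi}.
\end{equation}
This preserves complex symmetry and \eqref{eq:R}. The same is true of rotations of the variable and of multiplication by a nonzero scalar. By Lemma~\ref{lem:GH} and the Schwarz lemma, Case~3 therefore reduces to \eqref{eq:reduced}.

\subsection{Standing notation}
Until the end of Section~5 we assume \eqref{eq:reduced} and write $W=W_{\psi,\varphi}$. We may also assume that $\psi$ is zero-free in $\D$ and $\varphi$ is univalent. The coefficient of $z^n$ in $f$ is denoted by $[z^n]f$.

Let $\sigma$ be the Koenigs function of $\varphi$. It is univalent on $\D$ and satisfies
\[
\sigma\circ\varphi=\lambda\sigma,\qquad\sigma(0)=0,\qquad\sigma'(0)=1 .
\]
Put $\Omega=\sigma(\D)$ and $\tau=\sigma^{-1}$. If $|\lambda|=1$, then $\sigma(z)=z$. For the map \eqref{eq:lft} we have $\sigma(z)=z/(1-bz)$.

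The matrix of $W$ in the basis $\{z^n\}$ is lower triangular with the distinct diagonal entries $\lambda^n$. It therefore acts on formal power series, and each $\lambda^n$ is a simple eigenvalue there. Let $g$ be the formal solution of
\[
\psi\cdot(g\circ\varphi)=g,\qquad g(0)=1 .
\]
If $|\lambda|<1$, then $g=\prod_{n\ge0}\psi\circ\varphi_n$ is analytic and zero-free in $\D$. The eigenvector for $\lambda^n$ is
\[
f_n=g\sigma^n .
\]
There is also a unique monic polynomial $h_n$ of degree $n$ with $W^*h_n=\overline\lambda{}^nh_n$. We have $\ip{f_n}{h_n}=1$, and $\ip{f_m}{h_n}=0$ for $m\ne n$.

Row-finite matrices form an algebra acting on formal power series, and each is determined by its values on the $f_n$. Let $S$ and $X$ be multiplication by $z$ and by $\sigma$. Put
\[
v=\frac{\sigma}{z\sigma'}=\sum_{j\ge0}v_jz^j,\qquad
\omega=-v\,\frac{zg'}{g}=\sum_{j\ge0}\omega_jz^j,\qquad
Ef=vzf'+\omega f .
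\]
Then $v_0=1$, $\omega_0=0$, and
\begin{equation}\label{eq:E}
Ef_n=nf_n,\qquad E_{n+j,n}=nv_j+\omega_j\quad(j\ge0).
\end{equation}
For a sequence $(x_n)$, we write $x(E)$ for the lower triangular matrix with $x(E)f_n=x_nf_n$. Note that $x(E)X=Xx(E+1)$.

\section{Eigenvectors, conjugations, and orthogonal polynomials}

For $\psi=1$, the equivalence of (i) and (ii) below is essentially contained in \cite{NS}.

\begin{proposition}\label{prop:J}
For a conjugation $J$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is $J$-symmetric.
\item For every $n$, we have $f_n\in H^2$ and $Jh_n=c_nf_n$ for some $c_n\neq0$.
\item There is a convergent power series $F(t)=\sum c_nt^n$ such that, for small $z,w$,
\begin{equation}\label{eq:kernel}
(JK_w)(z)=g(z)g(w)F\bigl(\sigma(z)\sigma(w)\bigr).
\end{equation}
\end{enumerate}
In this case $\|h_n\|\le C^n$ for some $C$. Moreover, the polynomials $e_n(u)=c_nu^n+\cdots$ defined by
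\begin{equation}\label{eq:gen}
g(z)F\bigl(u\sigma(z)\bigr)=\sum_{n\ge0}e_n(u)z^n
\end{equation}
satisfy $Jz^n=g\cdot(e_n\circ\sigma)$. They are the orthonormal polynomials of the image $\mu$ of the measure $|g|^2|dz|/2\pi$ under the boundary function of $\sigma$.
\end{proposition}

\begin{proof}
If (i) holds, then $WJh_n=\lambda^nJh_n$, which gives (ii).

Assume (ii). For $f\in H^2$ we have $\ip f{h_n}=[u^n]\,(f/g)\circ\tau$, so Cauchy's estimates give $\|h_n\|\le C^n$. As $\|f_n\|\ge1$, the series $F$ converges near $0$. Biorthogonality gives $z^n=\sum_{m\le n}\overline{[z^n]f_m}\,h_m$. Hence $Jz^n=g\cdot(e_n\circ\sigma)$, where
\begin{equation}\label{eq:en}
e_n(u)=\sum_{m\le n}c_m\bigl([z^n]f_m\bigr)u^m .
\end{equation}
This is \eqref{eq:gen}, and (iii) follows because $JK_w=\sum w^nJz^n$. The $e_n$ are orthonormal because the $Jz^n$ are.

If (iii) holds and $w$ is small, then both $WJK_w$ and $JW^*K_w$ are equal to $g(z)g(w)F(\lambda\sigma(z)\sigma(w))$ near $z=0$. These kernels span a dense subspace, so (i) holds.
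\end{proof}

In particular, complex symmetry depends only on the pair $(g,\sigma)$, and not on $\lambda$.

When $W$ is complex symmetric, we put $\delta_0=0$, $\delta_n=c_{n-1}/c_n$, and
\[
D_{ln}=\ip{ue_l}{e_n}_{L^2(\mu)} .
\]
Then $D_{ln}=0$ for $n>l+1$, and $D_{l,l+1}=\delta_{l+1}$. Comparing powers of $u$ in $ue_l=\sum_nD_{ln}e_n$ and using \eqref{eq:en}, we get $Df_n=\delta_nf_{n-1}$. Therefore
\begin{equation}\label{eq:D}
XD=\delta(E),\qquad DX=\delta(E+1),\qquad DE-ED=D .
\end{equation}
If $\sigma$ is bounded, then $D$ is the matrix of $JX^*J$.

\begin{lemma}\label{lem:sieve}
Suppose that $\sigma(\eta z)=\eta\sigma(z)$ and $g(\eta z)=g(z)$ whenever $\eta^k=1$. Write
\[
\sigma(z)^k=\sigma_0(z^k),\qquad g(z)\bigl(\sigma(z)/z\bigr)^r=g_r(z^k)\quad(0\le r<k).
\]
Then $W$ is unitarily equivalent to $\bigoplus_r\lambda^rW_r$, where $W_r$ is the weighted composition operator with $\lambda^k,\sigma_0,g_r$ in place of $\lambda,\sigma,g$. The operator $W$ is complex symmetric if and only if every $W_r$ is.
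\end{lemma}

\begin{proof}
We have $\varphi(\eta z)=\eta\varphi(z)$ and $\psi(\eta z)=\psi(z)$. So the subspaces $H_r=\{z^rf(z^k):f\in H^2\}$ reduce $W$, and this gives the decomposition. The space $H_r$ is the closed span of the $h_n$ with $n\equiv r\pmod k$. By Proposition~\ref{prop:J}(ii), every conjugation that makes $W$ symmetric leaves $H_r$ invariant. The converse is clear.
\end{proof}

\section{Proof of Theorem A}

Throughout this section $\sigma(z)=z/(1-bz)$ with $0\le b\le1$, so that $v=1-bz$. For $b<1$ we put
\[
\Theta(z)=\frac{b-z}{1-bz}=b-(1-b^2)\sigma(z).
\]

\subsection{Construction of the conjugations}

\begin{lemma}\label{lem:twist}
Let $0\le b<1$, $\beta\in\R$, $\zeta\in\T$, and $g=(1-\zeta z)^{i\beta}(1-bz)^{-1-i\beta}$. There is a conjugation satisfying \eqref{eq:kernel} with
\begin{equation}\label{eq:Ftwist}
F(t)=c_0\bigl(1+(1-b^2)t\bigr)^{-1-i\beta}
\end{equation}
for some $c_0$ if and only if $\beta=0$ or $\Re\zeta=b$.
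\end{lemma}

\begin{proof}
For $z\in\D$ and $x>0$, let $\ell_z(x)=\frac{\sqrt2}{1-z}\exp\bigl(-x\frac{1+z}{1-z}\bigr)$. These functions are complete in $L^2(0,\infty)$, and $\ip{\ell_z}{\ell_w}=(1-z\overline w)^{-1}$. Hence the map $\phi\mapsto\int_0^\infty\phi\,\ell_z\,dx$ is unitary from $L^2(0,\infty)$ onto $H^2$. It sends $(2x)^{i\beta}\ell_w$ to
\[
L(z,w)=\Gamma(1+i\beta)\,\frac{(1-z)^{i\beta}(1-w)^{i\beta}}{(1-zw)^{1+i\beta}} .
\]
Thus $\ip{L(\cdot,w)}{L(\cdot,w')}=(1-w\overline{w'})^{-1}$.

Let $B(z,w)$ be the right side of \eqref{eq:kernel}. Since
\[
(1-bz)(1-bw)+(1-b^2)zw=(1-bw)\bigl(1-z\Theta(w)\bigr),
\]
we have
\[
B(z,w)=\chi(w)\frac{\sqrt{1-b^2}}{1-bw}\,L\bigl(\zeta z,\overline\zeta\,\Theta(w)\bigr),\qquad
\chi(w)=Cc_0\left(\frac{1-\zeta w}{1-b\overline\zeta+(\overline\zeta-b)w}\right)^{i\beta},
\]
with a constant $C\ne0$. So $B$ extends to $\D^2$, and
\[
\ip{B(\cdot,w)}{B(\cdot,w')}=\chi(w)\overline{\chi(w')}\ip{K_{w'}}{K_w}.
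\]
It follows that $K_w\mapsto B(\cdot,w)$ extends to an anti-linear isometry $J$ exactly when $\chi$ is a unimodular constant. This can be arranged by a choice of $c_0$ exactly when $\beta=0$ or $\zeta+\overline\zeta=2b$. In that case the symmetry of $B$ gives $\ip{Jf}h=\ip{Jh}f$. Hence $\ip{J^2f}h=\ip{Jh}{Jf}=\ip fh$, and $J$ is a conjugation.
\end{proof}

\begin{lemma}\label{lem:integer}
Let $0<b<1$ and $g=(1-bz)^m$, where $m\ge-1$ is an integer. Then $W$ is complex symmetric if and only if $m\le1$.
\end{lemma}

\begin{proof}
The operator $W'$ with $m=-1$ is complex symmetric by Lemma~\ref{lem:twist}. Let $m\ge0$. The functions $f_n=z^n(1-bz)^{m-n}$ with $n\le m$ span the polynomials of degree at most $m$. On the orthogonal complement $z^{m+1}H^2$, the operator $W$ is unitarily equivalent to $\lambda^{m+1}W'$. Every operator on a space of dimension at most two is complex symmetric \cite{GW}, so $m\le1$ is sufficient.

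Conversely, let $W$ be complex symmetric. We have $h_0=1$, $f_m=z^m$, and $h_m=\sum_{j\le m}b^{m-j}z^j$. Thus $|\ip{f_0}{f_m}|=b^m=|\ip{h_m}{h_0}|$, and Proposition~\ref{prop:J}(ii) gives $|c_0c_m|=1$. Hence $\|f_0\|\|f_m\|=\|h_0\|\|h_m\|$, that is,
\[
\sum_{j=0}^m\binom mj^2b^{2j}=\sum_{j=0}^mb^{2j}.
\]
This forces $m\le1$.
\end{proof}

\begin{lemma}\label{lem:q}
If $b=0$ and $g$ is as in \textup{(IV)} with $k=1$, then $W$ is complex symmetric.
\end{lemma}

\begin{proof}
Since $\lambda$ plays no role, we may take $\lambda=q$. Then
\[
\psi(z)=\frac{1-\zeta\sqrt q\,z}{1-\zeta'\sqrt q\,z}.
\]
Put $\kappa=\zeta'/(\zeta'-\zeta)$, so that $\Re\kappa=1/2$. The matrix of $\kappa W$ has diagonal entries $\kappa q^n$, and its $(l,n)$ entry for $l>n$ is $q^{(l+n)/2}(\zeta')^{l-n}$. Therefore
\begin{equation}\label{eq:rankone}
\kappa W+\overline\kappa W^*=\ip{\,\cdot\,}{K_p}K_p,\qquad p=\sqrt q\,\overline{\zeta'} .
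\end{equation}
By the spectral theorem, some conjugation commutes with the self-adjoint operator $\Im(\kappa W)$ and fixes $K_p$. It then commutes with $\Re(\kappa W)$ as well, so it makes $W$ symmetric.
\end{proof}

These lemmas prove the sufficiency in Theorem~A. For (III) with $k=1$, rotate $\zeta$ to $i$ and use Lemma~\ref{lem:twist} with $b=0$. For $k>1$ in (III) and (IV), use Lemma~\ref{lem:sieve}.

For the rest of this section we assume that $W$ is complex symmetric.

\subsection{Necessity for $b=0$}

\begin{proposition}
If $b=0$, then $g$ is as in \textup{(III)} or \textup{(IV)}.
\end{proposition}

\begin{proof}
Write $1/g=\sum a_nz^n$. Then $f_n=z^ng$ and $h_n=\sum_{j\le n}\overline{a_{n-j}}z^j$. Put $t_{m-n}=\ip{f_m}{f_n}/\|g\|^2$ and $\gamma_n=c_n/c_0$. Since $|c_0|\|g\|=1$, the identity $\ip{h_n}{h_m}=\ip{Jh_m}{Jh_n}$ reads
\[
\sum_{j\le\min(m,n)}a_{m-j}\overline{a_{n-j}}=\gamma_m\overline{\gamma_n}\,t_{m-n}.
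\]
For $n=0$ this gives $a_m=\gamma_mt_m$. Subtracting the identity for $(m-1,n-1)$, we obtain
\begin{equation}\label{eq:functional}
t_m\overline{t_n}=(1-\delta_m\overline{\delta_n})\,t_{m-n},\qquad m,n\ge0 .
\end{equation}
In particular $|\delta_n|^2=1-|t_n|^2$.

If $t_m=0$ for all $m\ge1$, then $g=1$. Otherwise let $k\ge1$ be the least index with $t_k\neq0$. By \eqref{eq:functional} with $n=k$, for $m\geq k$ we have $t_m\ne0$ if and only if $t_{m-k}\neq0$. So $t_m\ne0$ exactly when $k$ divides $m$, and $g$ is a function of $z^k$. By Lemma~\ref{lem:sieve} we may assume that $k=1$.

Equip $\C^2$ with the form $[x,y]=x^{(1)}\overline{y^{(1)}}-x^{(2)}\overline{y^{(2)}}$, and put $y_n=(1/t_n,\delta_n/t_n)$. Then \eqref{eq:functional} says that $[y_m,y_n]=1/t_{m-n}$. The vectors $y_0=(1,0)$ and $y_1$ form a basis. The linear map $T$ with $Ty_0=y_1$ and $Ty_1=y_2$ preserves the form, and pairing with $y_1,y_2$ shows that $Ty_n=y_{n+1}$ for all $n$. Write
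\[
T=\eta\begin{pmatrix}A&\overline B\\B&\overline A\end{pmatrix},\qquad|\eta|=1,\quad|A|^2-|B|^2=1,\quad\Re A\ge0 .
\]
Here $B\neq0$ because $\delta_1\ne0$. By the Riemann--Lebesgue lemma $t_n\to0$, so the powers of $T$ are unbounded and $\Re A\ge1$. Note also that $a_n/a_{n-1}=y_{n-1}^{(1)}/y_n^{(2)}$.

If $A=1+i\kappa$, then $|B|=|\kappa|$ and $y_n=\eta^n(1+i\kappa n,Bn)$. Hence
\[
\frac{a_n}{a_{n-1}}=\zeta\,\frac{n-1+i\beta}{n}
\]
with $\beta=-1/\kappa$ and some $\zeta\in\T$. Thus $1/g=(1-\zeta z)^{-i\beta}$, which is (III).

Otherwise $A=\cosh\theta+i\kappa\sinh\theta$ with $\theta>0$ and $\kappa\in\R$. Then $|B|=|1+i\kappa|\sinh\theta$ and
\[
y_n=\eta^n\Bigl(\cosh n\theta+i\kappa\sinh n\theta,\ B\,\frac{\sinh n\theta}{\sinh\theta}\Bigr).
\]
With $q=e^{-2\theta}$ we get
\[
\frac{a_n}{a_{n-1}}=\sqrt q\;\frac{\zeta-\zeta'q^{n-1}}{1-q^n}
\]
for some distinct $\zeta,\zeta'\in\T$. The $q$-binomial theorem now gives (IV).
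\end{proof}

\subsection{Necessity for $b>0$}
We compute modulo matrices of finite rank. For row-finite matrices $T$ and $T'$, write $T\sim T'$ if the conjugate transpose $T^*$ differs from $T'$ by a matrix of finite rank. If $T_1\sim T_1'$ and $T_2\sim T_2'$, then $T_1T_2\sim T_2'T_1'$, because
\[
T_2^*T_1^*-T_2'T_1'=(T_2^*-T_2')T_1^*+T_2'(T_1^*-T_1').
\]
Every entry of these products is a finite sum, so no boundedness is needed.

\begin{lemma}\label{lem:affine}
Let $M=M(E)$ and $\Delta=M(E+1)-M(E)$ for a sequence $(M_n)$. Suppose that $\Delta\sim-\Delta$ and $M\sim M'$. Suppose also that, for $n\ge1$, the series $M'f_n$ is a combination of $f_{n-1},f_n,f_{n+1}$ in which $f_{n+1}$ has a nonzero coefficient. Then $M_n=\kappa n+\kappa'$ for all large $n$, where $\Re\kappa=0$.
\end{lemma}

\begin{proof}
Since $\Delta$ and $M$ commute, the matrix $\Delta M'-M'\Delta$ has finite rank. It maps $f_n$ to a combination of $f_{n-1}$ and $f_{n+1}$, and the coefficient of $f_{n+1}$ is a nonzero multiple of $M_{n+2}-2M_{n+1}+M_n$. So this second difference vanishes for large $n$. Then $\Delta-\kappa I$ has finite rank, and $\Delta\sim-\Delta$ gives $\overline\kappa=-\kappa$.
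\end{proof}

\begin{proposition}
The case $b=1$ does not occur.
\end{proposition}

\begin{proof}
Here $\mu$ lives on the line $\Re u=-1/2$, so $D^*=-I-D$. Also $X=S+S^2+\cdots$ satisfies $X\sim-I-X$. By \eqref{eq:D}, Lemma~\ref{lem:affine} applies with $M=XD$, $\Delta=DX-XD$, and $M'=(I+D)(I+X)$. Thus $\delta_n=O(n)$.

The numbers $|\delta_n|$ are the off-diagonal Jacobi parameters of $\mu$, and $\sum1/|\delta_n|=\infty$. By Carleman's criterion the moment problem of $\mu$ is determinate, so the polynomials are dense in $L^2(\mu)$; see \cite{Ak}. But $f\mapsto g\cdot(f\circ\sigma)$ is a unitary map of $L^2(\mu)$ onto $L^2(\T)$ that sends the polynomials into $H^2$. This is a contradiction.
\end{proof}

\begin{proposition}
If $0<b<1$, then $g$ is as in \textup{(I)} or \textup{(II)}.
\end{proposition}

\begin{proof}
Multiplication by $\Theta$ is an isometry, so $U=bI-(1-b^2)D$ satisfies $UU^*=I$. Put $\nu_n=1+(1-b^2)\delta_n$ and $V=(I-bS)\nu(E)$. Since $S=(I-bS)X$, formula \eqref{eq:D} gives $SU=I-V$. Therefore
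\begin{equation}\label{eq:V}
(I-V)(I-V)^*=SS^* .
\end{equation}
The matrix $V$ is lower triangular with diagonal $(\nu_n)$, and $\nu_0=1$. By \eqref{eq:E},
\begin{equation}\label{eq:sub}
V_{n+1,n}=(\omega_1-bn)(\nu_{n+1}-\nu_n)-b\nu_n .
\end{equation}

\medskip\noindent\emph{Step 1. Some $\nu_n$ vanishes.}
As $I-V$ is a contraction, $\nu_n=0$ forces the $n$th row and column of $V$ to vanish. Let $m+1$ be the first index at which this happens. Then \eqref{eq:sub} with $n=m$ gives $\omega_1=b(m-1)$. Using \eqref{eq:sub} inductively, we get $\nu_n=0$ for all $n>m$. Hence $\nu(E)z^m=\nu_mf_m$ and $Vz^m=\nu_mz^m$. So $(1-bz)f_m=z^m$, that is, $g=(1-bz)^{m-1}$. Lemma~\ref{lem:integer} completes this case.

\medskip\noindent\emph{Step 2. No $\nu_n$ vanishes.}
Put $M_n=1/\nu_n$ and
\[
Y=V^{-1}=M(E)(I-bS)^{-1}=M(E)(I+bX).
\]
Let $(x_n)$ be the column of $Y$ with index $0$, so that $x_0=1$. Multiplying \eqref{eq:V} by $Y$ on the left and by $Y^*$ on the right gives
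\begin{equation}\label{eq:Y}
Y+Y^*=I+(x_l\overline{x_n})_{l,n\ge0}.
\end{equation}
Thus $Y\sim I-Y$. We have $YS=M(E)X=XM(E+1)$ and $S^*X=I+bX$. Consequently,
\[
S^*YS-Y=M(E+1)-M(E)=\Delta ,
\]
and the left side shows that $\Delta\sim-\Delta$. Furthermore,
\[
M(E)=Y(I-bS)\sim M':=(I-bS^*)(I-Y).
\]
For $n\ge1$ we have $S^*f_n=f_{n-1}+bf_n$ and $Yf_n=M_nf_n+bM_{n+1}f_{n+1}$. So $M'f_n$ is a combination of $f_{n-1},f_n,f_{n+1}$, with last coefficient $-b(1-b^2)M_{n+1}\ne0$. By Lemma~\ref{lem:affine}, there is a least $m\ge0$ such that $M_n=\kappa n+\kappa'$ for $n\ge m$, and $\Re\kappa=0$.

\medskip\noindent\emph{Step 3. The weight in the situation of Step 2.}
The matrix $Y_0=(\kappa E+\kappa'I)(I-bS)^{-1}$ acts by
\[
Y_0f=\kappa zf'+\theta f,\qquad
\theta=\sum_j\theta_jz^j=\frac{\kappa'}{1-bz}-\kappa z\frac{d}{dz}\log\bigl((1-bz)g\bigr).
\]
The columns of $Y$ and $Y_0$ with index at least $m$ agree. By \eqref{eq:Y}, $|x_n|$ is constant for $n\ge m$, and $x_l\overline{x_n}=\theta_{l-n}$ for $l>n\ge m$. Hence there are $C\in\C$ and $\zeta\in\T$ with
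\[
x_n=C\zeta^n\quad(n\ge m),\qquad\theta_j=|C|^2\zeta^j\quad(j\ge1).
\]

Suppose that $m\ge1$. Then $(Y-Y_0)z^{m-1}$ is a nonzero multiple of $f_{m-1}$. For $l\ge m$ its $l$th coefficient is $x_l\overline{x_{m-1}}-\theta_{l-m+1}$, which is a constant times $\zeta^l$. Since $f_{m-1}\in H^2$, the constant is zero. So $f_{m-1}=z^{m-1}$ and $g=(1-bz)^{m-1}$, and Lemma~\ref{lem:integer} applies again.

Suppose that $m=0$. Then $\kappa'=C=1$ and $\theta=1/(1-\zeta z)$. Since $b<1$, we have $\kappa\ne0$, and we write $1/\kappa=i\beta$. Integrating the formula for $\theta$ gives $g=(1-\zeta z)^{i\beta}(1-bz)^{-1-i\beta}$. Moreover $(1-b^2)\delta_n=-n/(n+i\beta)$, so $F$ is given by \eqref{eq:Ftwist}. Lemma~\ref{lem:twist} shows that $\Re\zeta=b$.
\end{proof}

This completes the proof of Theorem~A.

\section{Proof of Theorem B}

Throughout this section $W$ is complex symmetric. It suffices to show that $\sigma$ is linear fractional. We may assume that $\sigma(z)\not\equiv z$. Then $|\lambda|<1$, and there is a least $k\ge1$ with $v_k\ne0$. The notation $O(n^{-\infty})$ means $O(n^{-N})$ for every $N$.

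\subsection{The Koenigs domain}
The first lemma does not use \eqref{eq:R}.

\begin{lemma}\label{lem:growth}
$\log\|f_n\|=O(n^{3/2})$.
\end{lemma}

\begin{proof}
Bessel's inequality gives
\[
\sum_l|D_{ln}|^2\le\|\overline ue_n\|_{L^2(\mu)}^2=\|ue_n\|_{L^2(\mu)}^2=\sum_l|D_{nl}|^2 .
\]
Sum over $n\le N$ and cancel the common terms. The result is $\sum_{n\le N<l}|D_{ln}|^2\le|D_{N,N+1}|^2$. In particular, $|D_{ln}|\le|D_{n,n+1}|$ for $l>n$.

Put $d_j(l)=D_{l,l+1-j}$, $x_l=\max_{i\le l}|d_0(i)|$, and $y_l=\max_{i\le l}|d_1(i)|$. All entries of $D$ in rows $0,\dots,l$ are then bounded by $x_l+y_l$. For fixed $j$, the $(l,l+1-j)$ entry of $DE-ED=D$ gives, by \eqref{eq:E},
\[
l\sum_{i=k}^jv_i\bigl(d_{j-i}(l)-d_{j-i}(l-i)\bigr)=O(x_l+y_l).
\]
Taking $j=k$ and $j=k+1$, we find for large $l$ that
\[
x_l\le x_{l-1}+\frac Cl(x_l+y_l),\qquad y_l\le y_{l-1}+Cx_l+\frac Cl\,y_l .
\]
So $s_l=x_l+y_l/\sqrt l$ satisfies $s_l\le s_{l-1}+C's_l/\sqrt l$, and $|\delta_l|\le e^{O(\sqrt l)}$. Finally, $\|f_n\|=\|h_n\|\,|\delta_1\cdots\delta_n|/|c_0|$ and $\|h_n\|\le C^n$.
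\end{proof}

\begin{lemma}\label{lem:bounded}
Under \eqref{eq:R}, both $\sigma$ and $g$ belong to $C^\infty(\overline\D)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:iterate}
\sigma=\lambda^{-j}\sigma\circ\varphi_j,\qquad g=(g\circ\varphi_j)\prod_{0\le i<j}\psi\circ\varphi_i .
\end{equation}
It is therefore enough to show that $\|\varphi_j\|_\infty<1$ for some $j$. Suppose not. By \eqref{eq:R}, the zeros of $\psi$ on $\T$ have finite order, and so are finite in number. Hence $|\psi(z)|\ge c(1-|z|)^N$ in $\D$ for some $c,N>0$.

On a radius ending at a point where $|\varphi_j|=1$, choose $z_j$ with $|\varphi_j(z_j)|=1/2$. Since $\varphi$ is Lipschitz, $1-|z_j|\ge C^{-j}$. Also $|\varphi_i(z_j)|\le|z_j|$ for all $i$. So \eqref{eq:iterate} gives, with a larger $C$,
\[
\|f_n\|\ge(1-|z_j|)^{1/2}|g(z_j)|\,|\sigma(z_j)|^n\ge C^{-j^2-n}|\lambda|^{-jn}.
\]
Taking $j=\lfloor\varepsilon n\rfloor$ with a small $\varepsilon>0$, we get $\log\|f_n\|\ge c'n^2$ for large $n$. This contradicts Lemma~\ref{lem:growth}.
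\end{proof}

The next result needs only the boundedness of $\sigma$. Let $\Omega_\infty$ be the component of $\widehat\C\setminus\overline\Omega$ that contains $\infty$.

\begin{proposition}\label{prop:inversion}
If $\sigma$ is bounded, then there is $t_0\neq0$ such that $u\mapsto t_0/u$ maps $\Omega$ onto $\Omega_\infty$.
\end{proposition}

\begin{proof}
Let $\Phi(u)=u/\rho+\cdots$ map $\Omega_\infty$ conformally onto $\{|z|>1\}$, so that $\rho>0$ is the capacity of $\overline\Omega$. For $r<1$, let $\Phi_r$ be the corresponding map for the exterior of $\sigma(r\overline\D)$. By Carath\'eodory's kernel theorem, $\Phi_r\to\Phi$ in $\Omega_\infty$ as $r\to1$.

Since $\|g\cdot(e_n\circ\sigma)\|=1$, the $e_n$ are uniformly bounded on $\sigma(r\overline\D)$. The maximum principle gives $|e_n|\le C_r|\Phi_r|^n$ outside that set. Therefore
\[
\limsup|e_n(u)|^{1/n}\le|\Phi(u)|\quad(u\in\Omega_\infty),\qquad\limsup|c_n|^{1/n}\le1/\rho .
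\]
On the other hand, $1/|c_n|$ is the least $L^2(\mu)$ norm of a monic polynomial of degree $n$. Comparison with the Chebyshev polynomials of $\overline\Omega$ gives $\liminf|c_n|^{1/n}\ge1/\rho$. Thus $F$ has radius of convergence $\rho$. Let $t_0$ be a singular point of $F$ with $|t_0|=\rho$.

Fix a large $u$. By \eqref{eq:gen}, $F$ continues analytically to the domain
\[
\{u\sigma(z):|z|<1/|\Phi(u)|\}.
\]
This domain is convex, since $\sigma$ maps small centered disks onto convex sets. So it cannot contain $t_0$, which means that
\[
|\tau(t_0/u)\,\Phi(u)|\ge1\qquad\text{for all large }u .
\]
The function $\tau(t_0/u)\Phi(u)$ is analytic at $\infty$, where its modulus is $|t_0|/\rho=1$. By the minimum principle it is a unimodular constant $\eta$. Hence $t_0/\sigma(z)=\Phi^{-1}(\eta/z)$ near $0$, and then on all of $\D$.
\end{proof}

From now on we assume \eqref{eq:R}.

\begin{corollary}\label{cor:jordan}
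The map $\sigma$ is injective on $\overline\D$, and $\sigma'$ has no zeros there. The smooth Jordan curve $\partial\Omega$ is invariant under $u\mapsto t_0/u$.
\end{corollary}

\begin{proof}
The involution $u\mapsto t_0/u$ maps $\partial\Omega$ onto $\partial\Omega_\infty\subset\partial\Omega$, so the two boundaries coincide. Let $\xi\in\T$. Koebe's estimate $|\sigma'(z)|\ge(1-|z|)/8$ shows that $\sigma'(\xi)$ and $\sigma''(\xi)$ do not both vanish. So for every neighborhood $N$ of $\xi$, the lower area density of $\sigma(N\cap\D)$ at $\sigma(\xi)$ is at least $1/2$, and it equals $1$ if $\sigma'(\xi)=0$.

Thus $\Omega$ has lower density at least $1/2$ at each boundary point. By inversion, so does the disjoint set $\Omega_\infty$. A critical point or a double point of $\sigma$ on $\T$ would give $\Omega$ density $1$, which is impossible.
\end{proof}

\subsection{Szeg\H o asymptotics}
Put $\Psi=t_0/\sigma$. By Corollary~\ref{cor:jordan}, $\alpha=\tau\circ\Psi$ is a diffeomorphism of $\T$. Let $G$ be the outer function with $G(0)>0$ and
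\begin{equation}\label{eq:G}
|G|^2=|g\circ\alpha|^2\,|\alpha'|\quad\text{on }\T .
\end{equation}
Then $\mu$ is the image of $|G|^2|dz|/2\pi$ under $\Psi$. Define
\[
Q_n(z)=z^nG(z)\,e_n(\Psi(z)),\qquad a_n=c_nt_0^n,\qquad\epsilon_n=1-|Q_n(0)|^2 .
\]
Each $Q_n$ belongs to $H^2$, $Q_n(0)=G(0)a_n$, and the functions $z^{-n}Q_n$ are orthonormal in $L^2(\T)$. The following lemma is classical \cite{Sz,Su}, and we include the short proof.

\begin{lemma}\label{lem:szego}
We have $\epsilon_n\to0$. If $g$ has no zeros on $\T$, then $\epsilon_n=O(n^{-\infty})$.
\end{lemma}

\begin{proof}
Let $h\in C^\infty(\overline\D)$ be analytic with $h(0)=1$. Let $P_n(u)=(u/t_0)^n+\cdots$ be the polynomial part at $\infty$ of $(z^{-n}h)\circ\Psi^{-1}$. Up to sign, $z^{-n}h(z)-P_n(\Psi(z))$ equals
\[
\frac1{2\pi i}\int_\T w^{-n}h(w)\frac{\Psi'(w)}{\Psi(w)-\Psi(z)}\,dw .
\]
The kernel differs from $1/(w-z)$ by a smooth function on $\T\times\overline\D$. The first part gives a tail of the Taylor series of $h$, and the second a Fourier coefficient of a smooth function. So the integral is $O(n^{-\infty})$, uniformly in $z$. The extremal property of $e_n/c_n$ now yields
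\[
1/|a_n|\le\|P_n\|_{L^2(\mu)}\le\|Gh\|+O(n^{-\infty}).
\]
As $G$ is outer, $\inf_h\|Gh\|=G(0)$, and the first claim follows. If $g$ has no zeros on $\T$, then $1/G\in C^\infty(\overline\D)$, and we take $h=G(0)/G$.
\end{proof}

The next lemma links these asymptotics to the generating function. Put
\[
A=a(E),\qquad R_n(z)=\sum_{j=0}^nA_{n,n-j}z^j,\qquad p=\frac{G(0)}{Ggv}.
\]

\begin{lemma}\label{lem:rows}
Modulo $z^{n+1}$, we have $G(0)R_n=p\,Q_n$ and
\begin{equation}\label{eq:rows}
\sum_{j=1}^n\bigl((n-j)v_j+\omega_j\bigr)z^j\,(R_n-R_{n-j})=vzR_n' .
\end{equation}
In particular, each fixed coefficient of $R_n-a_np$ is $O(\sqrt{\epsilon_n})$.
\end{lemma}

\begin{proof}
Expand $z^{-l}gv$ in powers of $\sigma$. For $m\ge0$, the coefficient of $\sigma^{-m}$ is the residue at $0$ of $z^{-l}gv\sigma^{m-1}\sigma'=z^{-l-1}f_m$. Hence $\sum_m([z^l]f_m)\sigma^{-m}=z^{-l}gv+O(z)$. By \eqref{eq:en} and the relation $Af_m=a_mf_m$,
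\[
e_n\circ\Psi=\sum_m\bigl([z^n]Af_m\bigr)\sigma^{-m}=gv\sum_lA_{nl}z^{-l}+O(z).
\]
This is the first identity. The second is the $n$th row of $AE=EA$, written out by means of \eqref{eq:E}. The last claim holds because $\|Q_n-Q_n(0)\|^2=\epsilon_n$.
\end{proof}

\begin{lemma}\label{lem:beta}
The function $g$ has no zeros on $\T$. The number $t_0$ in Proposition~\ref{prop:inversion} can be chosen so that $p=v^{i\beta}$ for some $\beta\in\R$.
\end{lemma}

\begin{proof}
We know that $|a_n|\to1/G(0)$ and that $R_n=a_np+o(1)$ coefficientwise. The coefficient of $z^k$ in \eqref{eq:rows} gives $a_n-a_{n-k}=O(1/n)$. Apply the Arzel\`a--Ascoli theorem on each residue class modulo $k$. Along a sequence $N\to\infty$ we get
\[
a_n=\sum_{\eta^k=1}\overline\eta^{\,n}\gamma_\eta(n/N)+o(1),
\]
uniformly for $n/N$ in compact subsets of $(0,\infty)$. The functions $\gamma_\eta$ are bounded, continuous, and not all zero. Fix $\eta$ with $\gamma=\gamma_\eta\not\equiv0$.

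Let $\chi\in C_c^\infty(0,\infty)$. Multiply \eqref{eq:rows} by $N^{-1}\eta^n\chi(n/N)$ and sum over $n$, working with one coefficient at a time. The right side tends to $vzp'\int\chi\gamma$. After a shift of the index, the $j$th term on the left is
\[
\frac{z^j}N\sum_n\eta^nR_n\Bigl[\bigl((n-j)v_j+\omega_j\bigr)\chi\Bigl(\frac nN\Bigr)-\eta^j(nv_j+\omega_j)\chi\Bigl(\frac{n+j}N\Bigr)\Bigr].
\]
Dividing once more by $N$ and passing to the limit gives $(v(z)-v(\eta z))\,p\int x\chi\gamma=0$. Hence $v(\eta z)=v(z)$, that is, $\eta^jv_j=v_j$ for all $j$. With $x=n/N$, the bracket therefore equals
\[
-jv_j\,(x\chi)'(x)+(1-\eta^j)\omega_j\chi(x)+O(1/N).
\]
Now pass to the limit without the extra division:
\[
-zv'\int(x\chi)'\gamma=\Bigl(\frac{vzp'}p-\omega(z)+\omega(\eta z)\Bigr)\int\chi\gamma .
\]
Since $\gamma\not\equiv0$ and $v'\not\equiv0$, the factor in parentheses is $szv'$ for a constant $s$, and $x\gamma'=s\gamma$. As $\gamma$ is bounded on $(0,\infty)$, we have $s=i\beta$ with $\beta\in\R$. Recalling that $\omega/v=-zg'/g$, we obtain $p(z)=v(z)^{i\beta}g(\eta z)/g(z)$. Equivalently,
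\[
G(z)\,g(\eta z)=G(0)\,v(z)^{-1-i\beta}.
\]
Here $\log v$ is bounded by Corollary~\ref{cor:jordan}, and $g$ is bounded. So $|G|$ is bounded below, and by \eqref{eq:G} $g$ has no zeros on $\T$.

Finally, $v(\eta z)=v(z)$ implies $\sigma(\eta z)=\eta\sigma(z)$. We may therefore replace $t_0$ by $\eta t_0$. This replaces $G(z)$ by $G(\overline\eta z)$, and $p$ by $v^{i\beta}$.
\end{proof}

\subsection{Rigidity}
We fix $t_0$ as in Lemma~\ref{lem:beta}. By Lemma~\ref{lem:szego}, $\epsilon_n=O(n^{-\infty})$.

\begin{proof}[Proof of Theorem B]
We consider two cases.

\medskip\noindent\emph{The case $\beta\ne0$.}
Insert $R_n=a_nv^{i\beta}+O(n^{-\infty})$ in \eqref{eq:rows} and divide by $a_nv^{i\beta}$. For each $j\ge1$ we get
\[
\bigl((n-j)v_j+\omega_j\bigr)\Bigl(1-\frac{a_{n-j}}{a_n}\Bigr)=i\beta jv_j+O(n^{-\infty}).
\]
If $(v_j,\omega_j)\ne(0,0)$, it follows that
\[
\frac{a_{n-j}}{a_n}=r_j(n)+O(n^{-\infty}),\qquad r_j(n)=1-\frac{i\beta jv_j}{(n-j)v_j+\omega_j}.
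\]
Computing $a_{n-jk}/a_n$ in two ways gives the identity of rational functions
\[
\prod_{l=0}^{j-1}r_k(n-lk)=\prod_{l=0}^{k-1}r_j(n-lj).
\]
The zeros and the poles of the factors on the left lie on two different horizontal lines, so the left side has degree $j$. In the same way, the right side has degree $k$ if $v_j\ne0$, and it has degree $0$ otherwise. Hence $j=k$.

Thus $v=1-bz^k$ and $\omega=\omega_kz^k$. Here $0<|b|<1$ by Corollary~\ref{cor:jordan}, and we may rotate so that $b>0$. Integration gives
\[
\sigma^k=\frac{z^k}{1-bz^k},\qquad g=(1-bz^k)^s
\]
for some $s\in\C$. By Lemma~\ref{lem:sieve}, the operators with $\sigma_0=z/(1-bz)$ and $g_r=(1-bz)^{s-r/k}$ are complex symmetric for $0\le r<k$. The functions $g_r$ are analytic on $\overline\D$, so Theorem~A shows that every $s-r/k$ is an integer. Hence $k=1$, and $\sigma$ is linear fractional.

\medskip\noindent\emph{The case $\beta=0$.}
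Now $p=1$, and Lemma~\ref{lem:rows} gives
\[
G(0)A_{nl}=\ip{z^{-n}Q_n}{z^{-l}}_{L^2(\T)},\qquad n,l\ge0 .
\]
These are inner products between two orthonormal systems, so $G(0)A$ is a contraction. It is lower triangular with diagonal entries $Q_n(0)$. Its $2\times2$ principal submatrices are contractions too, and this means that
\begin{equation}\label{eq:pick}
G(0)|A_{nl}|\le\sqrt{\epsilon_n\epsilon_l},\qquad l<n .
\end{equation}

Put $\epsilon_n^*=\sup_{l\ge n}\epsilon_l$. Take the coefficient of $z^k$ in \eqref{eq:rows}, with $n+k$ in place of $n$. Since $v_1=\dots=v_{k-1}=0$, it expresses $(nv_k+\omega_k)(a_{n+k}-a_n)$ as a combination of the entries $A_{ll'}$ with $n\le l'<l\le n+k$, with coefficients independent of $n$. By \eqref{eq:pick},
\[
|\epsilon_n-\epsilon_{n+k}|\le2G(0)|a_{n+k}-a_n|\le\frac Cn\,\epsilon_n^*
\]
for large $n$. Taking suprema, we obtain
\[
\epsilon_{n+k}^*\ge\Bigl(1-\frac Cn\Bigr)\epsilon_n^* .
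\]
If all $\epsilon_n^*$ were positive, this would give $\epsilon_n^*\ge cn^{-C'}$, contrary to $\epsilon_n=O(n^{-\infty})$. So there is $m$ such that $Q_n$ is constant for all $n\ge m$.

Put $\Phi=1/\Psi^{-1}$. For every $j\ge0$, the polynomial $e_{m+j}$ is then a nonzero multiple of $e_m\Phi^j$. So $\Phi$ is a rational function without finite poles. It has a simple pole at $\infty$, and hence is a polynomial of degree one. Therefore $\Psi$ and $\sigma$ are linear fractional.
\end{proof}

\section{Complete classification for regular symbols}

\begin{theorem}\label{thm:final}
Let $\widetilde\psi\not\equiv0$ and $\widetilde\varphi$ satisfy \eqref{eq:R}. Suppose that $\widetilde\varphi$ is nonconstant, is not periodic, and fixes $p\in\D$. Define $\psi,\varphi$ by \eqref{eq:move}, and put $\lambda=\widetilde\varphi{}'(p)$. Then $W_{\widetilde\psi,\widetilde\varphi}$ is complex symmetric if and only if one of the following holds.
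\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.3em]
\item For some $c$ with $|c|<|1-\lambda|$ and some $j\in\{-1,0,1\}$,
\[
\varphi(z)=\frac{\lambda z}{1-cz},\qquad\psi(z)=\psi(0)(1-cz)^j .
\]
\item $\varphi(z)=\lambda z$ and $\psi(z)=\psi(0)g(z)/g(\lambda z)$, with $g$ as in \textup{(IV)} of Theorem~\textup{A}.
\end{enumerate}
In case \textup{(ii)}, the weight is rational if and only if $\lambda^k=q^m$ for an integer $m\ge1$. Then
\[
\psi(z)=\psi(0)\,\frac{(\zeta\sqrt q\,z^k;q)_m}{(\zeta'\sqrt q\,z^k;q)_m}.
\]
\end{theorem}

\begin{proof}
By Section~2 and Theorems~A and~B, we only need to select the smooth weights from Theorem~A. In (I) and (III) with $\beta\ne0$, the function $g$ is discontinuous on $\overline\D$. If $|\lambda|<1$, then $\|\varphi_n\|_\infty<1$ for large $n$, and \eqref{eq:iterate} shows that $\psi$ is not smooth. If $|\lambda|=1$, the singular points of $g(z)$ and $g(\lambda z)$ are distinct, and the same conclusion holds.

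What remains is (IV) and $g=(1-bz)^j$ with $0\le b<1$ and $|j|\le1$. Since $(1-bz)/(1-b\varphi(z))=1-(1-\lambda)bz$, the latter gives (i) once the rotation is undone.

In (IV), regard $g$ as a meromorphic function of $z^k$. Its zeros and its poles form geometric sequences with ratio $1/q$ on two different rays. Hence $g(z)/g(\lambda z)$ has finitely many zeros and poles only if $\lambda^k$ is a power of $q$. In that case the products telescope.
\end{proof}

\begin{remark}
The conjugations are given by \eqref{eq:kernel}. In (I), the function $F$ is \eqref{eq:Ftwist}. In (IV) with $k=1$, apply \eqref{eq:rankone} to $f_m$ and pair with $f_0$. This gives $t_m=(\sqrt q\,\overline{\zeta'})^m(\zeta-\zeta')/(\zeta-\zeta'q^m)$. Since $c_mt_m=c_0[z^m](1/g)$, the $q$-binomial theorem yields
\[
F(t)=c_0\,\frac{(q\zeta'^2t;q)_\infty}{(\zeta\zeta't;q)_\infty},\qquad|c_0|=\frac1{\|g\|}.
\]
For $k=1$, the polynomials $e_n$ in (III) and (IV) are special cases of the polynomials on the unit circle introduced by Askey \cite{As} and Pastro \cite{Pa}, respectively.
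\end{remark}

\begin{remark}
Suppose that $J$ is a weighted composition conjugation. Then $Jz^n=\psi_0\varphi_0^n$ for a unitary operator $W_{\psi_0,\varphi_0}$. By \cite{BNar}, $\psi_0$ is a multiple of a reproducing kernel and $\varphi_0$ is an automorphism of $\D$. Since $J1=c_0g$, this excludes every operator in Theorem~A except those with $\beta=0$ and the case $g=1$ of (II). In that last case $\varphi_0$ would be a multiple of $z/(1-bz)$, which is not an automorphism. So weighted composition conjugations account only for (I) and (III) with $\beta=0$.
\end{remark}

\begin{example}
Take $q=\lambda=1/4$, $k=1$, $\zeta=-1$, and $\zeta'=1$ in (IV). The compact operator
\[
(Wf)(z)=\frac{2+z}{2-z}\,f\Bigl(\frac z4\Bigr)
\]
is complex symmetric. By Theorem~\ref{thm:final}, it loses this property if the weight is replaced by $(s+z)/(s-z)$ for any other $s>1$.
\end{example}

\begin{example}
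Take $b=3/5$, $\lambda=1/6$, and $\beta\ne0$. For $\zeta\in\T$, let
\[
\varphi(z)=\frac z{6-3z},\qquad
\psi(z)=\frac2{2-z}\left(\frac{6-6\zeta z}{6-(3+\zeta)z}\right)^{i\beta}.
\]
The operator $W_{\psi,\varphi}$ is compact, and $g=(1-\zeta z)^{i\beta}(1-bz)^{-1-i\beta}$. By Theorem~A, it is complex symmetric exactly when $\zeta=(3\pm4i)/5$.
\end{example}

\end{document}
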